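\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\I}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\LL}{\mathcal L^2}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Regularized functional inverse regression: the exact range of the smoothing parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferr\'e \& Villa (2006) proved that functional sliced inverse regression with a roughness penalty is consistent when the regressor has a fourth moment and the smoothing parameter satisfies $\alpha\to0$ and $\sqrt N\alpha\to\infty$. We show that the slicing estimate is consistent for all the distributions they allow if and only if $\alpha\to0$ and $\liminf N^{5/6}\alpha>0$. More generally, we find the exact exponent for every moment order $p\in[2,\infty]$ and every Sobolev smoothness of the directions. For Gaussian scale mixtures the exponent is $5$. With two moments only, no deterministic sequence works for all distributions, but an explicit data-driven choice does when the directions have two derivatives.
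\end{abstract}

\section{Introduction}

In many regression and classification problems the predictor is a curve, such as an absorbance spectrum or the log-periodogram of a speech frame. A common strategy is to summarize the curve by a few linear indices and to feed these to a flexible model. Sliced Inverse Regression (SIR), due to Li (1991) and extended to curves by Ferr\'e \& Yao (2003), estimates such indices. It requires the inversion of a compact covariance operator, and so has to be regularized.

Ferr\'e \& Villa (2006) penalize the second derivative of the directions with a weight $\alpha$. Their main theorem states that the first direction is consistently estimated from $N$ observations if the regressor has a fourth moment, the directions are smooth, $\alpha\to0$ and $\sqrt N\alpha\to\infty$. The last condition comes from the analysis of smoothed canonical correlations by Leurgans et al.\ (1993). It makes the penalty dominate the error on the covariance operator.

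Later work has mostly dealt with rates under stronger assumptions. Crambes et al.\ (2009) obtain optimal prediction rates for smoothing splines in functional linear regression. Wang \& Lian (2020) show that penalized functional SIR attains the rates of linear regression, and Chen et al.\ (2023) prove the minimax optimality of a truncated version. These results assume that fourth moments of projections of the regressor are controlled by their variances, which a moment of the norm does not imply. Choi et al.\ (2026) treat a nonlinear version with bounded kernels and polynomially decaying eigenvalues. For ridge regression, Mourtada \& Rosasco (2022) need no comparison of moments and reach penalties of order $1/N$, but their regressor is bounded and their linear model is well specified. The linear regressions underlying SIR are misspecified, and Va\v{s}kevi\v{c}ius \& Zhivotovskiy (2023) show that least squares can then be suboptimal when moments are not comparable. To our knowledge, the range of $\alpha$ for which regularized SIR is consistent has not been determined.

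In this paper we determine it. Under the distributional assumptions of Ferr\'e and Villa, the smallest admissible order of $\alpha$ is $N^{-5/6}$, with no logarithmic factor. In particular, the condition $N\alpha\to\infty$ is not sufficient. For bounded curves it is not necessary, the threshold being $N^{-3/2}$. Section~\ref{sec:sir} sets out the model. Section~\ref{sec:main} gives the threshold for all moment and smoothness orders. Section~\ref{sec:pract} treats data-driven choices and elliptical regressors, and Section~\ref{sec:nn} draws the consequence for a perceptron trained on the estimated indices. Proofs are in the Appendix.

\section{Sliced Inverse Regression}\label{sec:sir}

\subsection{Functional SIR}

Let $\LL$ be the space of square integrable functions on a compact interval, with norm $\|\cdot\|$. Let $X$ be a centered random element of $\LL$ with $E\|X\|^2<\infty$ and covariance operator $\Gamma$, and put $\|u\|_\Gamma^2=\ip{\Gamma u}{u}$. The model is
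\begin{equation}\label{model}
Y=f(A,\epsilon),\qquad A=(A_1,\dots,A_q)^T,\qquad A_j=\ip{X}{a_j},
\end{equation}
with $\epsilon$ independent of $X$. The functions $a_j\in\LL$ span the effective dimension reduction (EDR) space, and we take them $\Gamma$-orthonormal. The usual linearity condition is
\begin{quote}
\textbf{(A1)} for every $u\in\LL$, $E(\ip uX\,|\,A)$ is a linear function of $A$.
\end{quote}
The coefficients of this linear function can only be $\ip{\Gamma a_j}{u}$. Since $\epsilon$ is independent of $X$, it follows that
\begin{equation}\label{W}
X=\sum_{j=1}^q A_j\,\Gamma a_j+W,\qquad E(W\,|\,A,Y)=0 .
\end{equation}

Fix a partition of the range of $Y$ into slices $I_1,\dots,I_H$ with probabilities $\pi_h>0$. Put $\mu_h=E(X|Y\in I_h)$ and $\Gamma_e=\sum_h\pi_h\,\mu_h\otimes\mu_h$. By (\ref{W}), after a rotation of the $a_j$,
\[
\Gamma_e=\sum_{j=1}^q\lambda_j\,\Gamma a_j\otimes\Gamma a_j,\qquad \lambda_1\ge\dots\ge\lambda_q\ge0 .
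\]
The targets of SIR are the spaces $E_j=\mathrm{Span}\{a_i:\lambda_i=\lambda_j\}$ with $\lambda_j>0$.

Given an i.i.d.\ sample $(X^n,Y^n)_{n\le N}$, we write $P_N$ for the empirical mean, $\overline X=P_NX$, $\Gamma^N$ for the empirical covariance operator and $\|u\|_N^2=\ip{\Gamma^Nu}{u}$. If $\pi_h^N$ and $\mu_h^N$ are the empirical frequency and mean of slice $h$, the slicing estimate is
\[
\Gamma_e^N=\sum_{h=1}^H\pi_h^N(\mu_h^N-\overline X)\otimes(\mu_h^N-\overline X).
\]

\subsection{SIR for classification}

When $Y$ is a class label, each class is a slice and $\Gamma_e$ is exactly the covariance of $E(X|Y)$. The method below is then the penalized discriminant analysis of Hastie et al.\ (1995). All our counterexamples are of the simplest such kind: $q=1$, $H=2$ and $Y=\sign\ip{X}{a_1}$. We call these laws \emph{binary}.

\section{Regularized functional SIR}

\subsection{Main result}\label{sec:main}

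Let $\cS$ be the Sobolev space of functions with two derivatives in $\LL$, and $[u,v]=\int D^2u\,D^2v$. There is an orthonormal basis $(e_k)_{k\ge1}$ of $\LL$ such that, with $u_k=\ip{u}{e_k}$,
\[
[u,u]=\sum_k\nu_ku_k^2,\qquad 0=\nu_1=\nu_2<\nu_3\le\nu_4\le\cdots,\qquad \nu_k\asymp k^4\quad(k\ge3),
\]
and $\cS$ is the set where this series converges (see Gu, 2013, Section~9.1). The function $e_1$ is constant and $e_2$ is affine. For $0\le s\le2$ let $\cS^s=\{u:\sum_k(1+\nu_k)^{s/2}u_k^2<\infty\}$, so that $\cS^0=\LL$ and $\cS^2=\cS$.

For $\alpha=\alpha_N>0$, put $Q(u,v)=\ip{\Gamma^Nu}{v}+\alpha[u,v]$. The estimates $a_1^N,a_2^N,\dots$ are the successive $Q$-orthonormal maximizers on $\cS$ of
\[
\gamma^N(a)=\ip{\Gamma_e^Na}{a}/Q(a,a),
\]
and $\lambda_j^N=\gamma^N(a_j^N)$. We call the method \emph{consistent} if the following holds for each $j$ with $\lambda_j>0$: the estimate $a_j^N$ exists with probability tending to one, $\lambda_j^N\to_p\lambda_j$, and there are random $\tilde a_j\in E_j$ with $\|\tilde a_j\|_\Gamma=1$ and
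\begin{equation}\label{cons}
\|a_j^N-\tilde a_j\|_\Gamma+\|a_j^N-\tilde a_j\|_N\to_p0 .
\end{equation}
When $\lambda_1$ is simple, this implies the conclusion of Ferr\'e \& Villa (2006, Theorem~2), namely
\begin{equation}\label{FV}
\big\|\,a_1^N/\ip{\Gamma a_1^N}{a_1}-a_1\big\|_\Gamma\to_p0 .
\end{equation}

For $2\le p\le\infty$ and $0\le s\le2$, let $\cP(p,s)$ be the class of laws, with their slices, that satisfy (\ref{model}), \textbf{(A1)} and
\begin{quote}
\textbf{(A2)} $E\|X\|^p<\infty$ (if $p=\infty$, $\|X\|$ is bounded);\\
\textbf{(A3)} $\|u\|_\Gamma>0$ for every nonzero affine function $u$;\\
\textbf{(A4)} $a_1,\dots,a_q\in\cS^s$.
\end{quote}
Assumption \textbf{(A3)} holds whenever $\Gamma$ is injective. With the convention $2/0=\infty$, define
\[
\kappa=\kappa(p,s)=\Big(1-\frac2p\Big)\min\Big\{\frac{3-2/p}{2-2/p},\ \frac{2}{2-s}\Big\}.
\]

\begin{theorem}\label{th:main}
A deterministic sequence $(\alpha_N)$ makes the method consistent for every law of $\cP(p,s)$ if and only if
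\begin{equation}\label{range}
\alpha_N\to0\qquad\text{and}\qquad\liminf_{N\to\infty}N^{\kappa}\alpha_N>0 .
\end{equation}
More precisely:
\begin{enumerate}
\item[(i)] The method is consistent on $\cP(p,s)$ for any $\alpha$, possibly depending on the data, such that $\alpha\to_p0$ and $N^{-\kappa}/\alpha=O_p(1)$.
\item[(ii)] If a deterministic sequence violates (\ref{range}), then (\ref{FV}) fails for a binary law of $\cP(p,s)$ with injective $\Gamma$. If moreover $\alpha_N\to0$, this law can be chosen so that the correlation $\ip{\Gamma a_1^N}{a_1}/\|a_1^N\|_\Gamma$ tends to $0$ in probability along a subsequence.
\end{enumerate}
\end{theorem}

Some values of $\kappa$ are:
\begin{center}
\begin{tabular}{l|cccc}
 & $p=2$ & $p=3$ & $p=4$ & $p=\infty$\\ \hline
$s=0$ & $0$ & $1/3$ & $1/2$ & $1$\\
$s=2$ & $0$ & $7/12$ & $5/6$ & $3/2$
\end{tabular}
\end{center}

\begin{remark}
The setting of Ferr\'e and Villa is $p=4$, $s=2$, with $\Gamma$ injective and $\lambda_1$ simple. The laws in (ii) have these two properties, so $5/6$ is the exact exponent in their setting. It is reached as soon as $s\ge4/5$. Smoothness beyond $s=2$ would not raise it, because the direction in the relevant counterexample is a constant function. In their range $\sqrt N\alpha\to\infty$, the theorem shows that no smoothness is needed.
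\end{remark}

\begin{remark}
The exponent $5/6$ has the following origin. Suppose that about $N^{1/3}$ observations have an index of size $N^{1/6}$ and a component of size $N^{-1/12}$ in an irrelevant direction. Condition \textbf{(A1)} is restored by a point of size $N^{1/4}$ in the opposite direction, whose probability is a little below $1/N$ and which is therefore not observed. The empirical variance in that direction is of order $N^{-5/6}$. With a smaller penalty the direction receives a coefficient of order $N^{1/4}$, and the unobserved point ruins the estimate.
\end{remark}

\begin{remark}\label{rem:other}
Our results concern the slicing estimate with fixed slices, which is the one Ferr\'e and Villa implement. Their theorem allows any $\sqrt N$-consistent estimate of $\Gamma_e$. In that generality the exponent $1/2$ cannot be raised; see the end of Section~\ref{app:ell}.
\end{remark}

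\subsection{Practical aspects}\label{sec:pract}

In practice $\alpha$ is selected from the data, for instance by validation. Theorem~\ref{th:main}(i) covers every selection made in an interval $[cN^{-\kappa},\bar\alpha_N]$ with $c>0$ and $\bar\alpha_N\to0$.

For $p=2$, no sequence satisfies (\ref{range}). One can then let the penalty adapt to the observed tails. Put
\[
\hat\alpha_N=N^{-1/4}+\frac1N\sum_{n=1}^N\|X^n-\overline X\|^2\,\I{\|X^n-\overline X\|>N^{1/4}} .
\]

\begin{theorem}\label{th:two}
With $\alpha=\hat\alpha_N$, the method is consistent for every law of $\cP(2,2)$. If $s<2$, then for any rule choosing $\alpha>0$ from the data, (\ref{FV}) fails for some binary law of $\cP(2,s)$.
\end{theorem}

Thus a choice of $\alpha$ that is valid on the whole of $\cP(p,s)$ exists exactly when $p>2$ or $s=2$.

Condition \textbf{(A1)} is often justified by ellipticity, which allows much smaller penalties. Let $\mathcal E$ be the set of laws of $\cP(2,0)$ for which $X$ is a centered Gaussian element multiplied by an independent scalar random variable.

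\begin{theorem}\label{th:ell}
A deterministic sequence $(\alpha_N)$ makes the method consistent for every law of $\mathcal E$ if and only if $\alpha_N\to0$ and $\liminf N^5\alpha_N>0$. Otherwise (\ref{FV}) fails for a binary law with $X$ Gaussian and $\Gamma$ injective.
\end{theorem}

\section{Multilayer perceptrons}\label{sec:nn}

Ferr\'e and Villa estimate the link $f$ by a perceptron whose inputs are the estimated indices, and they deduce the consistency of its weights. Their argument carries over to the ranges found above. Let $\zeta(x,y,w)$ be the loss of the network with input $x\in\mathbb R^q$, target $y$ and weights $w$ in a compact subset $\mathcal W$ of a Euclidean space. Let $\mathcal W^*$ be the set of minimizers of $E\zeta(A,Y,w)$, and let $w_N^*$ minimize
\[
\frac1N\sum_{n=1}^N\zeta\big((\ip{X^n-\overline X}{a_j^N})_{j\le q},Y^n,w\big).
\]

\begin{corollary}\label{cor}
Suppose that the method is consistent, that $\lambda_1>\dots>\lambda_q>0$, and that signs are fixed by $\ip{\Gamma a_j^N}{a_j}\ge0$. Suppose that $\zeta$ is measurable, continuous in $w$ and Lipschitz in $x$ uniformly in $(y,w)$, and that $E\sup_w|\zeta(A,Y,w)|<\infty$. Then $d(w_N^*,\mathcal W^*)\to_p0$.
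\end{corollary}

\appendix
\section{Appendix}

We write $|u|^2=\|u\|^2+[u,u]$ for the norm of $\cS$, and $\Pi$ for the orthogonal projector onto the closure of the range of $\Gamma$; thus $X=\Pi X$ almost surely. The letter $C$ denotes constants not depending on $N$. In inequalities involving a generic $u\in\cS$, the factors $O_p$ and $o_p$ do not depend on $u$. We put $t=2/p$ and
\[
R=N^{1/p},\qquad \delta=R^2/N,\qquad m=N^{(1-t)/(2-t)},\qquad \tau=\delta/m .
\]
Then
\begin{equation}\label{ids}
(N/m)^{1-t}=m,\qquad \tau=m^{-(3-t)}=N^{-(1-t)(3-t)/(2-t)} .
\end{equation}

\subsection{Preliminary results}

\emph{Existence:} The embedding of $\cS$ in $\LL$ is compact. Hence, for every $\varepsilon>0$ and all $u\in\cS$,
\begin{equation}\label{ehr}
|u|^2\le C(\|u\|_\Gamma^2+[u,u]),\qquad \|\Pi u\|\le\varepsilon|u|+C_\varepsilon\|u\|_\Gamma .
\end{equation}
Indeed, if either inequality failed, a sequence with $|u|=1$ would converge in $\LL$ to an element of the kernel of $\Gamma$. In the first case this limit would be affine and nonzero, against \textbf{(A3)}. In the second it would have a nonzero image under $\Pi$, which is impossible.

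By the law of large numbers, $\Gamma^N\to\Gamma$ almost surely in operator norm. So, with probability tending to one,
\begin{equation}\label{coer}
\min(1,\alpha)\,|u|^2\le C\,Q(u,u)\qquad\text{for all }u\in\cS .
\end{equation}
We work on this event and suppose that no slice is empty. Then $(\cS,Q)$ is a Hilbert space. Let $y_h=\I{Y\in I_h}$ and define $\psi_h^N\in\cS$ by
\[
Q(\psi_h^N,u)=P_N\big(y_h\ip{u}{X-\overline X}\big)\qquad\text{for all }u\in\cS .
\]
This is the slope of the penalized regression of $y_h$ on $X$, and $\ip{\Gamma_e^Nu}{u}=\sum_hQ(\psi_h^N,u)^2/\pi_h^N$. Therefore the positive $\lambda_j^N$ are the positive eigenvalues of the matrix $G^N$ below, and the maximizers are obtained from its orthonormal eigenvectors $x^j$:
\begin{equation}\label{gram}
G^N_{hh'}=\frac{Q(\psi_h^N,\psi_{h'}^N)}{(\pi_h^N\pi_{h'}^N)^{1/2}},\qquad
a_j^N=\sum_h\frac{x^j_h\,\psi_h^N}{(\lambda_j^N\pi_h^N)^{1/2}} .
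\end{equation}
This reduction to regression is the optimal scoring of Hastie et al.\ (1995); see also Wang \& Lian (2020).

Similarly, $\psi_h=\sum_jE(y_hA_j)a_j$ satisfies $\Gamma\psi_h=\pi_h\mu_h$ by (\ref{W}). So the matrix $G_{hh'}=\ip{\Gamma\psi_h}{\psi_{h'}}/(\pi_h\pi_{h'})^{1/2}$ yields the positive $\lambda_j$, and the $\Gamma$-unit vectors of $E_j$, by the same formula.

The next lemma is the main probabilistic tool. Its proof is a chaining with truncation at each level, in the spirit of Ossiander (1987). Here it is the small values that are discarded.

\begin{lemma}\label{lem:chain}
Let $V=\Pi V$ be a random element of $\LL$ such that $\|V\|$ has $L^p$ norm at most $1$. For $N$ i.i.d.\ copies of $V$, put $M_V(u)=(P_N\ip uV^2)^{1/2}$. For each $\varepsilon>0$ there is $C$, independent of $N$ and of the law of $V$, such that with probability at least $1-\varepsilon$, for all $u\in\cS$,
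\begin{align}
E\ip uV^2&\le C\big(M_V(u)^2+\delta\,\|\Pi u\|^{3/2}|u|^{1/2}\big),\label{ch1}\\
|(P_N-E)\ip uV|&\le C\big(N^{-1/2}M_V(u)^{3/4}|u|^{1/4}+R|u|/N\big).\label{ch2}
\end{align}
\end{lemma}

\begin{proof}
By homogeneity let $|u|=1$. For $i\ge0$, the unit ball of $\cS$ has a $2^{-i}$-net in $\LL$ with at most $\exp(C2^{i/2})$ points (Birman \& Solomjak, 1967). For $i=0$ we take the net $\{0\}$. Let $u^i$ be a nearest point to $u$ in the $i$th net. For $\|x\|\le R$ put
\[
F(x)=\ip ux,\qquad F_i(x)=\ip{u^i}{x}\,\I{|\ip{u^i}{x}|>2^{1-i}\|x\|},
\]
and let these functions vanish for $\|x\|>R$. Then $F_0=0$ and $|F-F_i|\le3\cdot2^{-i}\|x\|$. Also, $F_i(x)\ne0$ implies $|F(x)|>2^{-i}\|x\|$. So $g_i=F_i-F_{i-1}$ satisfies
\begin{equation}\label{gi}
F=\sum_{i\ge1}g_i,\qquad |g_i(x)|\le9\cdot2^{-i}\|x\|\,\I{|F(x)|>2^{-i}\|x\|}.
\end{equation}
Summing a geometric series gives $\sum_ig_i^2\le108F^2$. Conversely, if $F(x)\neq0$, let $i\ge1$ be the first index with $|F(x)|>2^{-i}\|x\|$. Then $F_{i-1}(x)=0$ and $|F_{i+2}(x)|\ge|F(x)|/4$, so $F^2\le48(g_i^2+g_{i+1}^2+g_{i+2}^2)$ at $x$. Thus
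\begin{equation}\label{sq}
F^2/48\le\sum_ig_i^2\le108F^2 .
\end{equation}

Bernstein's inequality states that, if $|g|\le B$, then $|(P_N-E)g|\le(2zEg^2/N)^{1/2}+CBz/N$ with probability at least $1-2e^{-z}$. As $u$ varies, $g_i$ ranges over at most $\exp(C2^{i/2})$ functions, bounded by $9R2^{-i}$. Apply the inequality to each $g_i^2$ and each $g_i$, with $z$ a large multiple of $2^{i/2}$. By a union bound, with probability at least $1-\varepsilon/2$, for all $i$ and $u$,
\begin{align}
Eg_i^2&\le2P_Ng_i^2+C\delta\,2^{-3i/2},\label{b1}\\
|(P_N-E)g_i|&\le C\big(N^{-1/2}2^{i/4}(P_Ng_i^2)^{1/2}+2^{-i/2}R/N\big),\label{b2}
\end{align}
where (\ref{b1}) has been used to obtain (\ref{b2}).

By (\ref{gi}), $g_i(V)=0$ almost surely unless $2^{-i}<\|\Pi u\|$. Sum (\ref{b1}) over these $i$ and use (\ref{sq}). This gives $EF^2\le C(M_V(u)^2+\delta\|\Pi u\|^{3/2})$. Since $E\ip uV^2\I{\|V\|>R}\le\delta\|\Pi u\|^2$ and $\|\Pi u\|\le1$, we get (\ref{ch1}).

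Next, $E\|V\|\I{\|V\|>R}\le R/N$. By Markov's inequality, with probability at least $1-\varepsilon/2$ we have $P_N\|V\|\I{\|V\|>R}\le CR/N$ and $P_N\|V\|^2\le C$. The truncation at $R$ then costs at most $CR/N$, and (\ref{gi}) gives $(P_Ng_i^2)^{1/2}\le C\min(M_V(u),2^{-i})$. Since $\sum_i2^{i/4}\min(M,2^{-i})\le CM^{3/4}$ for all $M\ge0$, summing (\ref{b2}) proves (\ref{ch2}).
\end{proof}

\begin{lemma}\label{lem:pop}
Under \textnormal{\textbf{(A2)}}, let $v=v_N$ be random elements of $\cS$ with $\|v\|_N\to_p0$ and $\delta|v|^2=O_p(1)$. Then $\|v\|_\Gamma\to_p0$.
\end{lemma}

\begin{proof}
If $p=2$, then $\delta=1$ and the claim follows from $\Gamma^N\to\Gamma$. Let $p>2$. The $N'=\lfloor N/2\rfloor$ differences $(X^{2n}-X^{2n-1})/\sqrt2$ are i.i.d.\ copies of a centered variable $X'$ with covariance $\Gamma$, and
\begin{equation}\label{pairs}
M_{X'}(u)^2\le3\|u\|_N^2 .
\end{equation}
Fix $\varepsilon>0$. By (\ref{ch1}), Young's inequality and (\ref{ehr}), with probability at least $1-\varepsilon$ we have, for every $\varepsilon'>0$,
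\[
\|v\|_\Gamma^2\le C_\varepsilon\big(\|v\|_N^2+\varepsilon'\delta|v|^2+C_{\varepsilon'}\delta\|v\|_\Gamma^2\big).
\]
As $\delta\to0$, the last term is absorbed by the left side for large $N$. Let $N\to\infty$, then $\varepsilon'\to0$, then $\varepsilon\to0$.
\end{proof}

Let $\Xi=\{1,A_1,\dots,A_q,y_1,\dots,y_H\}$. The stochastic error and the approximation error are measured by
\[
\eta=\max_{\xi\in\Xi}\ \sup_{u\in\cS\setminus\{0\}}\frac{(P_N\,\xi\ip uW)^2}{M_W(u)^2+Q(u,u)},\qquad
\omega(\alpha)=\sum_{j,k}\min(1,\alpha\nu_k)\ip{a_j}{e_k}^2 .
\]
By dominated convergence, $\omega(\alpha)\to0$ as $\alpha\to0$. Under \textbf{(A4)}, also $\omega(\alpha)\le C\alpha^{s/2}$.

\begin{lemma}\label{lem:red}
Suppose that $\alpha\to_p0$ and $\eta\to_p0$. Then $\psi_h^N=\beta_h+v_h$ with $\beta_h,v_h\in\cS$ and
\[
\|\beta_h-\psi_h\|^2+\alpha[\beta_h,\beta_h]\to_p0,\qquad Q(v_h,v_h)=O_p(\eta+\omega(\alpha)).
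\]
If moreover $\|v_h\|_\Gamma\to_p0$ for all $h$, the method is consistent.
\end{lemma}

\begin{proof}
Give $\mathbb R^N$ the empirical inner product, and let $L$ be the span of the sample vectors of $1,A_1,\dots,A_q$. Their Gram matrix tends to the identity. By (\ref{W}), the sample vectors of $\ip uW$ and $\ip{u}{X-\overline X}$ differ by an element of $L$. Decomposing the first along $L^\perp$ and $L$ gives, with probability tending to one,
\[
M_W(u)^2\le\|u\|_N^2+2(q+1)\,\eta\,\big(M_W(u)^2+Q(u,u)\big).
\]
Hence, with probability tending to one, $M_W(u)^2\le2Q(u,u)$ for all $u$.

Fix $h$. Let $\hat\theta$ be the slope and $r$ the residual of the ordinary least squares regression of $y_h$ on $1$ and $A$. Then $\hat\theta\to_pE(y_hA)$, and $r$ is a combination of the elements of $\Xi$ with $O_p(1)$ coefficients. Put $\tilde\beta=\sum_j\hat\theta_ja_j$, and let $\beta_h$ be its projection onto $\mathrm{Span}\{e_k:\alpha\nu_k\le1\}$. Then
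\[
\|\tilde\beta-\beta_h\|^2+\alpha[\beta_h,\beta_h]=O_p(\omega(\alpha)),
\]
which proves the claim on $\beta_h$. Since $r\perp L$, the difference $v_h=\psi_h^N-\beta_h$ satisfies
\[
Q(v_h,u)=P_N\,r\ip uW+\ip{\Gamma^N(\tilde\beta-\beta_h)}{u}-\alpha[\beta_h,u].
\]
The right side is at most $O_p\big((\eta+\omega(\alpha))^{1/2}\big)Q(u,u)^{1/2}$. Taking $u=v_h$ proves the claim on $v_h$.

It follows that $\|\psi_h^N-\psi_h\|_N\to_p0$ and $\alpha[\psi_h^N,\psi_h^N]\to_p0$, so $G^N\to_pG$. Thus $\lambda_j^N\to_p\lambda_j$ and $Gx^j-\lambda_jx^j\to_p0$. So $x^j$ is within $o_p(1)$ of a unit eigenvector of $G$ for $\lambda_j$. If also $\|v_h\|_\Gamma\to_p0$, then $\|\psi_h^N-\psi_h\|_\Gamma\to_p0$, and (\ref{gram}) gives (\ref{cons}).
\end{proof}

To bound $\eta$ we always split $\xi\in\Xi$ at a deterministic level $T>0$. With $V=T^{-1}\xi\I{|\xi|\le T}W$, the Cauchy--Schwarz inequality gives
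\begin{equation}\label{split}
|P_N\,\xi\ip uW|\le T\,|P_N\ip uV|+\big(P_N\,\xi^2\I{|\xi|>T}\big)^{1/2}M_W(u).
\end{equation}
The variable $V$ is centered by (\ref{W}), and $|\ip uV|\le|\ip uW|$ for all $u$.

\subsection{Theorem \ref{th:main}}\label{app:main}

\emph{Consistency:} The hypothesis of (i) forces $p>2$, so $m\to\infty$. By (\ref{ids}) and the definition of $\kappa$, it also gives
\begin{equation}\label{two}
\tau/\alpha=O_p(1),\qquad \delta\alpha^{s/2-1}=O_p(1).
\end{equation}
Both $\|W\|$ and each $\xi\in\Xi$ belong to $L^p$. In (\ref{split}) take $T=\|\xi\|_{L^p}(N/m)^{1/p}$. By (\ref{ids}),
\[
E\,\xi^2\I{|\xi|>T}\le C/m,\qquad T^2m/N\le C/m .
\]
We have $M^{3/2}|u|^{1/2}\le\tau^{-1/4}(M^2+\tau|u|^2)$ for $M\ge0$. Moreover $\tau^{-1/4}\le m$ and $R^2/N^2=\tau m/N$. So (\ref{ch2}) yields
\[
(P_N\ip uV)^2\le O_p(m/N)\big(M_W(u)^2+\tau|u|^2\big).
\]
By (\ref{coer}) and (\ref{two}), $\tau|u|^2\le O_p(1)Q(u,u)$. Hence $\eta=O_p(1/m)$. Lemma~\ref{lem:red} now gives $\|v_h\|_N\to_p0$ and
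\[
\delta|v_h|^2=O_p\Big(\frac{\delta}{\alpha}\Big(\frac1m+\alpha^{s/2}\Big)\Big)=O_p\Big(\frac\tau\alpha+\delta\alpha^{s/2-1}\Big)=O_p(1).
\]
Lemma~\ref{lem:pop} gives $\|v_h\|_\Gamma\to_p0$, and (i) follows.

\medskip
We turn to (ii). For a binary law, $\psi_1^N+\psi_2^N=0$. By (\ref{gram}), $a_1^N$ is then a multiple of $b$, where $(b,c)$ minimizes
\[
J(b,c)=P_N(Y-c-\ip bX)^2+\alpha[b,b].
\]
At the minimum, $J(b,c)\le1$ and $Q(b,b)\le1$.

\medskip
\emph{A penalty that does not vanish:} Suppose that $\alpha_N\ge\alpha_*>0$ along a subsequence. Let $(\xi_k)$ be i.i.d.\ and uniform on $[-\sqrt3,\sqrt3]$, and put
\[
X=\xi_1e_1+\xi_3e_3+\sum_{k\ne1,3}2^{-k}\xi_ke_k,\qquad Y=\sign(\xi_1+\xi_3).
\]
Condition \textbf{(A1)} holds by exchangeability, so this law is in every $\cP(p,s)$. Along the subsequence, $|b|=O_p(1)$ by (\ref{coer}). With $\theta=E(Y\xi_1)>0$, the normal equations give $b_1=\theta+o_p(1)$ and $(1+\alpha\nu_3)b_3=\theta+o_p(1)$. But (\ref{FV}) would require $b_3/b_1\to_p1$, so it fails. The same argument applies to standard Gaussian $\xi_k$.

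\medskip
\emph{A family of counterexamples:} From now on $\alpha_N\to0$ and $\liminf N^\kappa\alpha_N=0$. Then either $\liminf\alpha/\tau=0$, or $s<2$ and $\limsup\delta\alpha^{s/2-1}=\infty$. The two cases share the following scheme.

Let $Y$ be a uniform sign and $X=YZ$, with $Z$ discrete and independent of $Y$. The law of $Z$ is built in stages. Put $\rho_1=10^{-4}$. At stage $j$ we choose a sample size $N_j$, larger than the previous ones, and two atoms:
\[
z_j\ \text{ of mass } w_j\in\Big[\frac1{\rho_jN_j},\rho_j\Big],\qquad z_j'\ \text{ of mass }\frac{\rho_j}{N_j}.
\]
We then put $\rho_{j+1}=\rho_j/(2N_j)$. The mass left at the end exceeds $1/2$ and is given to $e_1$. Let $\mathcal Z_j$ consist of $e_1$, the atoms of the stages before $j$, and $z_j$. Then $P(Z\notin\mathcal Z_j)\le3\rho_j/N_j$.

Consider the sample of size $N_j$. Let $\Omega_j$ be the event that it contains only atoms of $\mathcal Z_j$, and that each pair $(y,z)\in\{\pm1\}\times\mathcal Z_j$ has a frequency between $1/2$ and $3/2$ times its probability. We always take $N_j$ so large that $\sum_{z\in\mathcal Z_j}(N_jP(Z=z))^{-1}\le2\rho_j$. Chebyshev's inequality then gives $P(\Omega_j)\ge1-35\rho_j$. On $\Omega_j$, averaging over the two signs shows that
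\begin{equation}\label{Jlow}
J(b,c)\ge\frac12\sum_{z\in\mathcal Z_j}P(Z=z)\big((1-\ip bz)^2+c^2\big).
\end{equation}
In particular the minimizer satisfies $\sum_{z\in\mathcal Z_j}P(Z=z)\ip bz^2\le9$. Splitting according to whether $Z\in\mathcal Z_j$, we obtain
\begin{equation}\label{corr}
\frac{|\ip{\Gamma b}{a_1}|}{\|b\|_\Gamma}\le\frac3{\|b\|_\Gamma}+\big(E\ip{a_1}{Z}^2\I{Z\notin\mathcal Z_j}\big)^{1/2}.
\end{equation}
The last term tends to $0$. So it suffices to bound $\|b\|_\Gamma$ from below on $\Omega_j$ by a quantity tending to infinity. Within a stage we drop the index $j$ from scalars, and $\alpha,R,\delta,m,\tau$ are evaluated at $N=N_j$.

\medskip
\emph{First case, $\liminf\alpha/\tau=0$:} At stage $j$ let $l=j+1$. Choose $N$ large, with $\alpha\nu_l\le\rho^3\tau$ and $w:=m/(\rho N)\le\rho$. Put
\[
T=3(\rho/w)^{1/p}\ge3,\qquad\sigma=\rho^2R/m,\qquad z_j=Te_1+\sigma e_l,\qquad z_j'=Te_1-Re_l .
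\]
Then $w\sigma=\rho R/N$ and $w\sigma^2=\rho^3\tau$. The first identity shows that $E(X|\ip{X}{e_1})=\ip{X}{e_1}e_1$. Also $Y=\sign\ip{X}{e_1}$. So the law is binary and satisfies \textbf{(A1)}, with $a_1$ proportional to $e_1$. For $p<\infty$, stage $j$ contributes at most $C\rho_j$ to $E\|X\|^p$, because $\rho/N\le w$, $wT^p=3^p\rho$ and $w\sigma^p\le\rho R^p/N=\rho$. For $p=\infty$ we have $\|X\|\le4$. The span of the atoms contains every $e_k$, so $\Gamma$ is injective.

On $\Omega_j$,
\[
J(e_1,0)\le3\sum_iw_iT_i^2\le27\sum_i\rho_i\le1/64 .
\]
By (\ref{Jlow}), the minimizer has $|b_1-1|\le1/4$ and $|c|\le1/4$. Let $\hat w\ge w/2$ be the frequency of $z_j$, and let $\bar y$ be the mean of $Y$ over these observations. No other observed atom involves $e_l$. So the normal equation for $b_l$ is
\[
(\hat w\sigma^2+\alpha\nu_l)\,b_l=-\hat w\sigma\,(Tb_1-1+c\bar y).
\]
Here $Tb_1-1+c\bar y\ge3T/4-5/4\ge T/3$, and $\alpha\nu_l\le w\sigma^2\le2\hat w\sigma^2$. Hence $b_l\le-T/(9\sigma)$ and $\ip{b}{z_j'}\ge RT/(9\sigma)$. By (\ref{ids}), $T^2m^2/N=9\rho^{2t}\ge9\rho^2$. Therefore
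\[
\|b\|_\Gamma^2\ge\frac\rho N\ip{b}{z_j'}^2\ge\frac{T^2m^2}{81N\rho^3}\ge\frac1{9\rho_j}\longrightarrow\infty .
\]

\medskip
\emph{Second case, $s<2$ and $\limsup\delta\alpha^{s/2-1}=\infty$:} At stage $j$ let $l=l_j$ be the smallest index, at least $2$, not used before. Let $k=k_j$ be an index, specified below, that exceeds $l$ and all earlier indices and satisfies $\nu_k\ge1+\nu_l$. Put $w=\rho$ and
\[
\varepsilon=\rho\,\nu_k^{-s/4},\qquad\sigma^2=\frac{1+\nu_l}{\nu_k},\qquad z_j=(1-\varepsilon)e_1+e_k+\sigma e_l,\qquad z_j'=e_1+Re_l .
\]
The function $a_1=e_1+\sum_j\varepsilon_je_{k_j}$ belongs to $\cS^s$, and $\ip{a_1}{z}=1$ for every atom $z$. So $A=Y$ and $E(X|A)=A\,EZ$, which gives \textbf{(A1)}. Assumption \textbf{(A2)} holds since $\|z_j\|\le3$ and $\|z_j'\|\le2R$. As before, $\Gamma$ is injective.

Suppose that the sample contains only atoms of $\mathcal Z_j$. Then $\ip{X^n}{e_l}=\sigma\ip{X^n}{e_k}$ for all $n$. The normal equations give $\nu_lb_l=\sigma\nu_kb_k$, that is, $b_k=\sigma b_l\,\nu_l/(1+\nu_l)$. Suppose also that
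\begin{equation}\label{fit}
|1-\ip bz|\le\varepsilon/4\qquad\text{for }z=e_1\text{ and }z=z_j .
\end{equation}
Then $b_k+\sigma b_l=\ip{b}{z_j}-(1-\varepsilon)b_1\ge\varepsilon/2$, so $b_l\ge\varepsilon/(4\sigma)$. Since $b_1>0$,
\begin{equation}\label{blow}
\|b\|_\Gamma^2\ge\frac\rho N(b_1+Rb_l)^2\ge\frac{\rho^3\,\delta\,\nu_k^{1-s/2}}{16(1+\nu_l)} .
\end{equation}

Now let $k$ be the largest index with $\alpha\nu_k\le\rho/64$, so that $\nu_k\asymp\rho/\alpha$ as $N\to\infty$. By hypothesis, there are arbitrarily large $N$ for which the right side of (\ref{blow}) exceeds $j$. The function $a^{(j)}=e_1+\sum_{i\le j}\varepsilon_ie_{k_i}$ has zero residuals on $\Omega_j$. Since $\nu_k\varepsilon^2\to\infty$ with $k$, we can also arrange that $[a^{(j)},a^{(j)}]\le2\nu_k\varepsilon^2$. Then $\min J\le\rho\varepsilon^2/32$ on $\Omega_j$, and (\ref{Jlow}) gives (\ref{fit}). So $\|b\|_\Gamma^2\ge j$ on $\Omega_j$, which completes the proof.\qed

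\subsection{Theorem \ref{th:two}}

\emph{Consistency:} Here $p=2$ and $\delta=1$. We may suppose that $\|\overline X\|\le1$. The second term of $\hat\alpha_N$ is then at most $P_N(\|X\|+1)^2\I{\|X\|+1>N^{1/4}}$, whose expectation tends to $0$. So $\alpha=\hat\alpha_N\to_p0$.

Choose $K$ with $|\xi|\le K\max(1,\|X\|)$ for all $\xi\in\Xi$, and take $T=2KN^{1/4}$ in (\ref{split}). If $|\xi|>T$, then $\|X-\overline X\|\ge\|X\|/2>N^{1/4}$. Hence $P_N\xi^2\I{|\xi|>T}\le4K^2\alpha$. Since $V$ is centered, $T^2\|P_NV\|^2=O_p(N^{-1/2})=O_p(\alpha^2)$. With (\ref{coer}), these bounds give $\eta=O_p(\alpha)$. As $\omega(\alpha)\le C\alpha$, Lemma~\ref{lem:red} gives $\|v_h\|_N\to_p0$ and $|v_h|=O_p(1)$. Lemma~\ref{lem:pop} concludes.

\medskip
\emph{Impossibility:} Let $s<2$, and suppose that a rule achieves (\ref{FV}) for all binary laws of $\cP(2,s)$. We use the atoms of the second case of Section~\ref{app:main}, but choose $k$ before $N$. At stage $j$ take $k$ so large that the right side of (\ref{blow}), with $\delta=1$, exceeds $j$.

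Let $P^{(j)}$ be the law that gives the atoms of $\mathcal Z_j\setminus\{e_1\}$ their assigned masses and puts the rest on $e_1$. It does not depend on $N_j$. It is a binary law of $\cP(2,s)$ with direction $a^{(j)}$; the atoms $e_1$ and $z_1$ ensure \textbf{(A3)}. Apply (\ref{FV}) under $P^{(j)}$. For $N_j$ large, with probability at least $1-\rho_j$, some multiple $b$ of $a_1^{N_j}$ satisfies $|1-\ip bz|\le\varepsilon/4$ for all $z\in\mathcal Z_j$. Fix such an $N_j$, add $z_j'$, and continue.

Samples of size $N_j$ from $P^{(j)}$ and from the final law can be coupled to agree with probability at least $1-3\rho_j$. The relation $\nu_lb_l=\sigma\nu_kb_k$ holds for every $\alpha>0$ and for every multiple of the minimizer. So, under the final law, (\ref{blow}) and (\ref{corr}) hold with probability at least $1-4\rho_j$. This contradicts (\ref{FV}) for that law.\qed

\subsection{Theorem \ref{th:ell}}\label{app:ell}

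\emph{Consistency:} Put $\|u\|_*^2=\|u\|_\Gamma^2+N^{-5}|u|^2$. Let $\gamma_1\ge\gamma_2\ge\cdots$ be the eigenvalues of $\Gamma$. They are summable, so $\gamma_i=o(1/i)$. Let $\chi_1\ge\chi_2\ge\cdots$ be the eigenvalues of the compact form $\|\cdot\|_\Gamma^2$ on $(\cS,|\cdot|)$. Consider the functions orthogonal in $\LL$ to $e_1,\dots,e_i$ and to the first $i$ eigenfunctions of $\Gamma$. The min-max principle gives $\chi_{2i+1}\le\gamma_{i+1}/(1+\nu_{i+1})=o(i^{-5})$. Splitting the next sum at $i=\varepsilon N$, with $\varepsilon$ arbitrary, we get
\[
d:=\sum_i\frac{\chi_i}{\chi_i+N^{-5}}=o(N).
\]
Let $V$ be centered with covariance at most $\Gamma$. An expansion in the eigenbasis of the form shows that the mean of $n$ i.i.d.\ copies satisfies
\begin{equation}\label{dual}
E\sup_{\|u\|_*\le1}(P_n\ip uV)^2\le d/n .
\end{equation}

We now use the small-ball method (Mendelson, 2015). Let $X'$ and $N'$ be as in Lemma~\ref{lem:pop}, and let $U=\{u\in\cS:\|u\|_\Gamma=1,\ |u|^2\le N^5\}$. Put $\phi(x)=\min(1,|x|)$. The law of $\ip{u}{X'}$ is the same for all $u$ with $\|u\|_\Gamma=1$, so $E\phi(\ip{u}{X'})=c_0>0$ on $U$. Symmetrization and contraction (Ledoux \& Talagrand, 1991, Lemma~6.3 and Theorem~4.12), the symmetry of $X'$ and (\ref{dual}) give
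\[
E\sup_U|(P_{N'}-E)\phi(\ip{u}{X'})|\le4E\sup_U|P_{N'}\ip{u}{X'}|\le4(2d/N')^{1/2}\to0 .
\]
So $M_{X'}(u)\ge c_0/2$ on $U$ with probability tending to one. By (\ref{pairs}) and homogeneity, $\|u\|_\Gamma^2\le12c_0^{-2}\|u\|_N^2+N^{-5}|u|^2$ for all $u\in\cS$. With (\ref{coer}) and $\liminf N^5\alpha>0$, this gives
\begin{equation}\label{star}
\|u\|_*^2\le O_p(1)\,Q(u,u).
\end{equation}
Take $T=(N/d)^{1/4}$ in (\ref{split}), so that $T\to\infty$ and $T^2d/N\to0$. The covariance of $W$ is at most $\Gamma$, so (\ref{dual}) and (\ref{star}) show that $\eta\to_p0$. Lemma~\ref{lem:red} and (\ref{star}) then give $\|v_h\|_\Gamma\to_p0$, and consistency follows.

\medskip
\emph{Necessity:} The case $\alpha_N\not\to0$ was treated in Section~\ref{app:main}. Suppose that $\liminf N^5\alpha_N=0$. Put $N_0=\rho_1=\gamma_1=1$. Choose $N_j>N_{j-1}$ with $N_j^5\alpha_{N_j}\le\rho_j/j$, and put
\[
\rho_{j+1}=\alpha_{N_j}/(2j),\qquad\gamma_k=\rho_j/N_j\quad\text{for }N_{j-1}<k\le N_j .
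\]
Let $X=\sum_k\gamma_k^{1/2}\xi_ke_k$ with i.i.d.\ standard Gaussian $\xi_k$, and let $Y=\sign\xi_1$. Along $N=N_j$,
\[
\max_{k\le N}\alpha\nu_k/\gamma_k\le C/j,\qquad\sum_{k>N}\gamma_k\le\alpha/j .
\]
The matrix $(\xi_k^n)_{n,k\le N}$ has operator norm at most $3\sqrt N$ with probability at least $1-e^{-N/2}$ (Davidson \& Szarek, 2001, Theorem~II.13).

Put $\theta=E|\xi_1|$, $r=Y-\theta\xi_1$ and $J_0=Er^2>0$. Let $g_k=P_N(r\xi_k)$. Given the sample of $\xi_1$, the $g_k$ with $k\ge2$ are independent centered Gaussians of variance $P_Nr^2/N$. So $\sum_{k=2}^Ng_k^2\to_pJ_0$. Evaluating $J$ at $\theta e_1+\frac19\sum_{k=2}^Ng_k\gamma_k^{-1/2}e_k$ and $c=0$ gives
\[
\min J\le\Big(1-\frac29+\frac9{81}\Big)J_0+o_p(1)=\frac89J_0+o_p(1).
\]

Suppose that (\ref{FV}) holds, and write the minimizer as $b=b_1e_1+u$. Then $\|u\|_\Gamma=o_p(1)|b_1|$, and $\|u\|=O_p(\alpha^{-1/2})$ by (\ref{coer}). Separating the coordinates $k\le N$ from the others, we get
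\[
\|u\|_N\le3\|u\|_\Gamma+O_p\big((\alpha/j)^{1/2}\big)\|u\|=o_p(1)(|b_1|+1).
\]
Since $\|b\|_N\le1$ and $\|e_1\|_N\to_p1$, it follows that $b_1=O_p(1)$ and $\|u\|_N\to_p0$. So, up to $o_p(1)$, $\min J$ is at least the residual variance of the sample regression of $Y$ on $\xi_1$. This variance tends to $J_0$, a contradiction.\qed

\medskip
\emph{The claim of Remark \ref{rem:other}:} Let $\alpha=N^{-\varrho}$ with $1/2<\varrho\le5$. Put $\gamma_1=1$, and choose $N_2<N_3<\cdots$ such that $\gamma_k:=N_k^{-\varrho}(1+\nu_k)\le2^{-k}N_k^{-1/2}$. Define $X$ and $Y$ from these $\gamma_k$ as above. At $N=N_k$, replace $\Gamma_e^N$ by $\Gamma_e+N^{-1/2}e_k\otimes e_k$, which preserves $\sqrt N$-consistency. Suppose that (\ref{FV}) holds, and scale the maximizer $b$ so that $b_1=1$. With probability tending to one, $Q(e_k,e_k)\le3\gamma_k$. Then $\gamma^N(b)\ge\gamma^N(e_k)$ gives $Q(b,b)\le3(2^{-k}+\|b-e_1\|_\Gamma^2)\to_p0$. As $\|b\|_\Gamma\ge1$, this contradicts (\ref{star}).

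\subsection{Corollary \ref{cor}}

The eigenvalues are simple and the signs are fixed, so (\ref{cons}) holds with $\tilde a_j=a_j$. By the Lipschitz condition, the criterion defining $w_N^*$ differs from $P_N\zeta(A,Y,w)$, uniformly in $w$, by at most
\[
C\sum_j\big(\|a_j^N-a_j\|_N+|\ip{\overline X}{a_j}|\big)\to_p0 .
\]
For a continuous family with a compact index set and an integrable envelope, the law of large numbers holds uniformly (Jennrich, 1969). So the criterion converges uniformly in probability to the continuous function $E\zeta(A,Y,\cdot)$. Outside any neighbourhood of $\mathcal W^*$, this function stays bounded away from its minimum. Hence $d(w_N^*,\mathcal W^*)\to_p0$.\qed

\end{document}
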